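\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\hC{\widehat{\mathbb C}}
\newcommand\CC{\mathscr C}
\newcommand\Teich{\mathscr T}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}

\begin{document}
\title[Expanding hyperbolic metrics]{Levy-free Thurston maps expand hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Bartholdi and Dudko proved that a Thurston map without Levy cycles,
  unless it comes from a torus endomorphism, is isotopic to a map that
  expands a metric of pinched negative curvature. We prove that the
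  curvature may be taken \emph{constant}.

  The cone angles may be prescribed. In particular, if the orbifold of
  the map is hyperbolic, then the metric may be a Poincar\'e metric of
  that orbifold, as it is for a rational map. The expanding map may be
  chosen to be a rational function of $z$ and $\bar z$.

  We also show that expanding quotients of torus endomorphisms expand
  cone metrics of curvature $-1$.
\end{abstract}
\maketitle

\section{Introduction}
Consider a \emph{Thurston map} $f\colon(S^2,A)\to(S^2,A)$: an
orientation-preserving branched covering of degree at least $2$, with
a finite set $A$ containing $f(A)$ and the critical values. We call
$f$ a \emph{torus map} if it is doubly covered by a torus
endomorphism, that is, if its orbifold has signature $(2,2,2,2)$.

If $f$ is rational, then it expands a metric of constant curvature.
Thurston~\cite{DH} found the obstructions that keep $f$ from being
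equivalent to a rational map, and Bartholdi and Dudko showed that
expansion survives all of them except Levy cycles. Let $A^\infty$ be
the union of the periodic cycles that contain a critical point. A map
is \emph{B\"ottcher expanding} if it expands a length metric on
$S^2\setminus A^\infty$ and its return maps at $A^\infty$ are locally
conjugate to power maps. By~\cite[Theorem~A]{BD}, a non-torus map is
equivalent to a B\"ottcher expanding map exactly when it has no Levy
cycle, and also exactly when its biset is orbisphere contracting. The
metric built there has pinched negative curvature; it consists of
hyperbolic pieces joined by almost flat tubes.

We show that the curvature can be made constant, with prescribed cone
angles. A \emph{hyperbolic weight} for $f$ is a function
$\nu\colon A\to[2,\infty]$, extended by $1$ to $S^2\setminus A$, such
that
\begin{equation}\label{eq:weight}
  \nu(f(x))\ge\deg_x(f)\,\nu(x)\ \text{ for all }x\in S^2,\qquad
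  \chi(\nu):=2-\sum_{a\in A}\Big(1-\frac1{\nu(a)}\Big)<0.
\end{equation}
Let $\ord_f(a)$ be the least common multiple of the degrees
$\deg_x(f^n)$ with $f^n(x)=a$; it is infinite exactly on $A^\infty$.
If $A$ is the post-critical set and $f$ has hyperbolic orbifold, then
$\ord_f$ is a hyperbolic weight. Whenever $\#A\ge3$, so are the
functions $4\ord_f$ and $\infty$ on $A$.

Once $S^2$ is identified with $\hC$, there is a unique conformal
metric $g_\nu$ of curvature $-1$ with cone angle $2\pi/\nu(a)$ at each
$a\in A$, and a cusp where $\nu(a)=\infty$. We say that
$F\colon(\hC,A)\to(\hC,A)$ \emph{expands} $g_\nu$ if, for every
compact set $K$ containing no cusp, there is $\lambda>1$ with
$F^*g_\nu\ge\lambda g_\nu$ on $K\setminus F^{-1}(A)$. We call $F$
\emph{real rational} if, as a self-map of the unit sphere of $\R^3$,
it is given by quotients of polynomials with nowhere vanishing
denominators. Such a map is real-analytic on the whole sphere, and is
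a rational function of $z$ and $\bar z$.

\begin{mainthm}\label{thm:main}
  For a non-torus Thurston map $f$ and any hyperbolic weight $\nu$ for
  $f$, these conditions are equivalent:
  \begin{enumerate}
  \item $f$ has no Levy cycle;\label{main:levy}
  \item $f$ is combinatorially equivalent to a smooth map
    $F\colon(\hC,A)\to(\hC,A)$ that expands $g_\nu$ and is holomorphic
    near $F^{-1}(A)$;\label{main:smooth}
  \item $f$ is combinatorially equivalent to a real rational map that
    expands $g_\nu$.\label{main:rational}
  \end{enumerate}
  The map in~\eqref{main:smooth} can be made holomorphic outside
  finitely many annuli of arbitrarily small total area. If $\nu$ is
  infinite only on $A^\infty$, then the maps in~\eqref{main:smooth}
  and~\eqref{main:rational} can be chosen B\"ottcher expanding.
\end{mainthm}

The new cases are the maps with a Thurston obstruction. For these, the
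best general result we know of is that of~\cite{BD}; see
also~\cite[Theorem~2.1]{FPP}. Both conditions in~\eqref{eq:weight} are
necessary for~\eqref{main:smooth}, the first by comparison of cone
angles and the second by Gauss--Bonnet.

\subsection{Conjugacy and contraction}
Ha\"\i ssinsky and Pilgrim~\cite{HP} asked for smooth representatives
of expanding Thurston maps, and \cite{BD} provided them.
Theorem~\ref{thm:main} provides algebraic ones.

\begin{maincor}\label{cor:conj}
  Every B\"ottcher expanding Thurston map with hyperbolic orbifold is
  topologically conjugate to a real rational map that expands the
  Poincar\'e metric of its own orbifold.
\end{maincor}

Contraction of the biset also takes a sharper form. Suppose that $\nu$
and $\nu'(x):=\nu(f(x))/\deg_x(f)$ take finite integer values, and
that $\nu$ divides $\nu'$. Then $f$ embeds the orbifold group
$H=\pi_1(S^2,\nu')$ in $G=\pi_1(S^2,\nu)$, and the identity of $S^2$
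induces the virtual endomorphism $\varphi\colon H\to G$.

\begin{maincor}\label{cor:fuchsian}
  In this situation, a non-torus map $f$ has no Levy cycle if and only
  if $G$ can be realized as a cocompact Fuchsian group for which there
  is a $\varphi$-equivariant map $\mathbb H^2\to\mathbb H^2$ with
  Lipschitz constant less than $1$.
\end{maincor}

\subsection{Torus maps}
An affine torus map with both eigenvalues outside the unit circle
expands a flat metric. It also expands hyperbolic ones.

\begin{mainthm}\label{thm:torus}
  Let $f$ be a torus map without Levy cycles, whose matrix has both
  eigenvalues of modulus greater than $1$.
  \begin{enumerate}
  \item Unless the eigenvalues are real and irrational,
    conditions~\eqref{main:smooth} and~\eqref{main:rational} of
    Theorem~\ref{thm:main} hold for every hyperbolic weight.
  \item In all cases, $f$ is equivalent to a map that uniformly
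    expands a metric of curvature $-1$ with four cone points.
  \end{enumerate}
\end{mainthm}
For real irrational eigenvalues our cone angles are close to $\pi$. We
leave open whether they can be prescribed in that case.

\subsection{Notation}
Curves are simple and closed, and are taken up to isotopy rel $A$. A
curve is \emph{essential} if each of its sides contains at least two
points of $A$. A \emph{multicurve} is a set of disjoint, pairwise
non-isotopic essential curves. A \emph{Levy cycle} is a cyclic
sequence of essential curves, each isotopic to a degree-$1$ preimage
of the next, and $f$ is \emph{Levy-free} if it has none.

The Teichm\"uller space $\Teich_A$ consists of orientation-preserving
homeomorphisms $\phi\colon S^2\to\hC$, up to isotopy rel $A$ and
M\"obius maps. Given $\phi$, there is $\psi$ such that
$R=\phi f\psi^{-1}$ is rational, and the pullback map is
$\sigma_f[\phi]=[\psi]$. A map is \emph{(combinatorially) equivalent}
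to $f$ if it has the form $\phi f\phi_1^{-1}$ with $\phi_1$ isotopic
to $\phi$ rel $A$. We transport $A$ and $\nu$ to $\hC$ without
renaming them. Metrics are written as length elements.

\section{Multicurves and small spheres}\label{s:multicurves}
\subsection{Obstructions}
Let $\CC$ be a multicurve. The \emph{strands} of $\gamma\in\CC$ are
the components $\delta$ of $f^{-1}(\CC)$ that are isotopic to
$\gamma$. Writing $d_\delta$ for the degree of
$f\colon\delta\to f(\delta)$, the Thurston matrix $T$ acts on $\R^\CC$
by
\begin{equation}\label{eq:T}
  (Tv)_\gamma=\sum_{\delta\text{ strand of }\gamma}\frac{v_{f(\delta)}}{d_\delta}.
\end{equation}
As in~\cite{Sel}, a non-empty multicurve is a \emph{simple
  obstruction} if $Tv\ge v$ for some $v$ with positive entries. A
multicurve whose matrix has spectral radius at least $1$ contains a
simple obstruction, namely the support of a Perron--Frobenius vector.
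Thurston's theorem with marked points therefore reads as follows.

\begin{thm}[\cite{DH,BCT}]\label{thm:thurston}
  A non-torus Thurston map without simple obstructions is equivalent
  to a rational map.
\end{thm}

In the rest of this section and in \S\ref{s:plumbing}, the map $f$ is
Levy-free, $\nu$ is a hyperbolic weight, and $\CC$ is a simple
obstruction that is maximal under inclusion.

\begin{lem}\label{lem:invariant}
  Every curve of $\CC$ has a strand, and every essential component of
  $f^{-1}(\CC)$ is a strand of a curve of $\CC$.
\end{lem}
\begin{proof}
  The first claim follows from $Tv\ge v>0$. The essential components
  of $f^{-1}(\CC)$ thus form a multicurve $\CC'\supseteq\CC$. Extend
  $v$ to $\CC'\setminus\CC$ by the right-hand side of~\eqref{eq:T}.
  The extended vector shows that $\CC'$ is a simple obstruction, so
  $\CC'=\CC$.
\end{proof}

\subsection{Small spheres}
We recall Pilgrim's decomposition~\cite{Pil}. Given a component $S$ of
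$S^2\setminus\CC$, collapse each of its boundary curves to a point,
called a \emph{node}. The result is a \emph{small sphere}
$\widehat S$, marked by the set $A_S$ consisting of its nodes and of
$A\cap S$.

The same construction applies to the components $\Sigma$ of
$S^2\setminus f^{-1}(\CC)$, with marked set $f^{-1}(A)$. Call a marked
point of $\widehat\Sigma$ \emph{essential} if it belongs to $A$, or is
a node whose complementary disc meets $A$. By
Lemma~\ref{lem:invariant}, the components with at least three
essential marked points correspond bijectively to the components $S$.
We denote them by $\Sigma(S)$. Forgetting inessential marked points
identifies $\widehat{\Sigma(S)}$ with $\widehat S$. Two consecutive
strands of a curve are joined by a component with exactly two
essential marked points.

In this way $f$ induces \emph{small maps}
$\widehat S\to\widehat{f(\Sigma(S))}$, which send nodes to nodes.
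Together they define a pullback map $\sigma_\CC$ on
$\Teich_\CC:=\prod_S\Teich_{A_S}$.

\begin{lem}\label{lem:ball}
  There is a closed topological ball $B\subseteq\Teich_\CC$ that
  $\sigma_\CC$ maps into its interior.
\end{lem}
If $\Teich_\CC$ is a point, we take $B=\Teich_\CC$.
\begin{proof}
  Let $S_0\to S_1\to\dots\to S_p=S_0$ be a cycle of small spheres,
  with return map $Q$ on $\widehat S_0$. Some node is periodic. The
  local degrees along its orbit are degrees of strands, and they are
  not all $1$ because $f$ is Levy-free. So $Q$ has a periodic critical
  point, and in particular is a non-torus Thurston map.

  Suppose that $Q$ has a simple obstruction $\Delta_p$, with vector
  $v_p$. For $i=p-1,\dots,1$, let $\Delta_i$ consist of the essential
  preimages of $\Delta_{i+1}$ in $\widehat S_i$, and obtain $v_i$ from
  $v_{i+1}$ by~\eqref{eq:T}. The curves of
  $\Delta_1,\dots,\Delta_p$ are essential in their small spheres, so
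  they form a multicurve together with $\CC$. The vectors
  $v,v_1,\dots,v_p$ show that this multicurve is a simple obstruction,
  against the maximality of $\CC$. By Theorem~\ref{thm:thurston} we
  may therefore take $Q$ rational. Doing so for every cycle, and
  pulling back to the remaining small spheres, we get a fixed point of
  $\sigma_\CC$.

  At its fixed point, the coderivative of $\sigma_Q$ is the operator
  $Q_*$ on integrable quadratic differentials~\cite{DH}. We have
  $\|Q_*q\|_1\le\|q\|_1$, and equality forces $Q^*Q_*q$ to be a
  multiple of $q$. An eigenvector $q$ with eigenvalue of modulus $1$
  would thus be an eigenvector of $Q^*$. At a periodic critical point
  $x$, with return degree $d\ge2$, this gives
  $\ord_xq+2=d(\ord_xq+2)$. Then $q$ has a double pole and is not
  integrable. Hence all eigenvalues have modulus less than $1$.

  Each coordinate of $\sigma_\CC$ depends only on the coordinate of
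  the image sphere. So $D\sigma_\CC$ also has spectral radius less
  than $1$ at the fixed point, and we take for $B$ a small ball in an
  adapted norm.
\end{proof}

\subsection{Free and rigid curves}
Give each small sphere the weight $\nu_S$ equal to $\nu$ on $A\cap S$
and to $\infty$ at the nodes. Then $\chi(\nu_S)<0$, except when $A_S$
consists of one node and two points of weight $2$. In that case
$\chi(\nu_S)=0$, and we call $S$ a \emph{fold}. Since $\chi(\nu)<0$,
no curve has folds on both sides. Set $e_\gamma=2$ if $\gamma$ bounds
a fold, and $e_\gamma=1$ otherwise.

In our model, $\gamma$ will be the core of a cylinder of modulus about
$Nm_\gamma$, with $N$ large, and will have length about
$\pi/(Ne_\gamma m_\gamma)$. We now choose $m$.

\begin{lem}\label{lem:moduli}
  There are a positive vector $m\le Tm$ and a partition of $\CC$ into
  \emph{free} and \emph{rigid} curves such that, with
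  $\mu_\gamma:=e_\gamma m_\gamma$,
  \begin{enumerate}
  \item if $\gamma$ is free, then
    $\mu_\gamma>\mu_{f(\delta)}/d_\delta$ for every strand $\delta$ of
    $\gamma$;
  \item if $\gamma$ is rigid, then $m_\gamma=(Tm)_\gamma$;
  \item the submatrix $T_0$ of $T$ indexed by the rigid curves has
    spectral radius less than $1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Draw an arrow $\gamma\to f(\delta)$ for each strand $\delta$ of
  $\gamma$ with $d_\delta=1$. Since $f$ is Levy-free, the longest
  directed path from $\gamma$ has a length $n(\gamma)<\#\CC$. The
  numbers $w_\gamma=2^{n(\gamma)/\#\CC}\in[1,2)$ satisfy
  $w_\gamma>w_{f(\delta)}/d_\delta$ for every strand $\delta$ of
  $\gamma$.

  Consider the vectors $m$ with $0\le m\le Tm$ and
  $e_\gamma m_\gamma\le w_\gamma$ for all $\gamma$. They form a
  compact set that is closed under coordinatewise maxima, so there is
  a largest one, which we call $m$. It is positive, because $\CC$ is a
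  simple obstruction. Declare $\gamma$ free if $\mu_\gamma=w_\gamma$,
  and rigid otherwise. Then (1) holds. If (2) failed, we could
  increase $m_\gamma$ slightly. If (3) failed, we could add to $m$ a
  small Perron--Frobenius vector of $T_0$.
\end{proof}

\section{Conformal metrics}
The metric $\rho|dz|$ has curvature $-\Delta\log\rho/\rho^2$. On a
compact Riemann surface, every choice of cone angles and cusps with
negative Euler characteristic is realized by a unique conformal metric
of curvature $-1$, by Heins~\cite{Hei}. Near a point of angle
$2\pi\alpha$ there is a holomorphic coordinate in which this metric is
\begin{equation}\label{eq:normal}
  \frac{\alpha\,|dz|}{|z|\sinh(\alpha L)},\qquad L=\log\frac1{|z|},
\end{equation}
to be read as $|dz|/(|z|L)$ when $\alpha=0$; see~\cite{FSX}. We use
Ahlfors' lemma~\cite{Ahl} in the following form.

\begin{lem}\label{lem:ahlfors}
  Let $\Omega\subseteq\hC$ be a domain and let $E\subset\Omega$ be
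  finite. Let $g,g'$ be conformal metrics on $\Omega\setminus E$, where
  $g$ has curvature $-1$ and $g'$ is locally the maximum of one or two
  smooth metrics of curvature at most $-1$. If $g'/g$ is bounded near
  $E$ and $\limsup g'/g\le1$ at $\partial\Omega$, then $g'\le g$.
\end{lem}
\begin{proof}
  The function $u=\log(g'/g)$ is strictly subharmonic where it is
  positive. So $\max(u,0)$ is subharmonic, and extends across $E$
  because it is bounded there. If it were positive somewhere, it would
  attain its maximum and be a positive constant. This contradicts
  strict subharmonicity.
\end{proof}

As a consequence, expansion has to be checked only where the map is
not holomorphic. Let $\theta(z)$ be the chordal distance from $z$ to
the set of cusps, with $\theta=1$ if there is no cusp.

\begin{prop}\label{prop:criterion}
  Let $F\colon(\hC,A)\to(\hC,A)$ be a smooth Thurston map with a
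  hyperbolic weight $\nu$, and let $Z\subset\hC\setminus F^{-1}(A)$ be
  compact. Assume that $F$ is holomorphic off $Z$, and that
  $F^*g_\nu>g_\nu$ on all non-zero tangent vectors at points of $Z$.
  Then there is $c>0$ such that
  \begin{equation}\label{eq:slack}
    F^*g_\nu\ge(1+c\,\theta)\,g_\nu\quad\text{on }\hC\setminus F^{-1}(A).
  \end{equation}
  In particular, $F$ expands $g_\nu$.
\end{prop}
\begin{proof}
  Set $E=F^{-1}(A)$, let $\Omega$ be a component of $\hC\setminus Z$,
  and put $u=\log(g_\nu/F^*g_\nu)$ on $\Omega\setminus E$. At
  $x\in E$, the metrics $g_\nu$ and $F^*g_\nu$ have the
  form~\eqref{eq:normal} with parameters $\alpha=1/\nu(x)$ and
  $\alpha'=\deg_x(F)/\nu(F(x))$. By~\eqref{eq:weight} we have
  $\alpha'\le\alpha$. So $u$ is bounded above near $x$, and tends to
  $-\infty$ if $\alpha'<\alpha$. The boundary values of $u$ on
  $\partial\Omega$ are negative, and Lemma~\ref{lem:ahlfors} gives
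  $u\le0$.

  The function $u$ is not identically $0$. If $Z\ne\emptyset$, this
  follows from its boundary values; otherwise, it holds because
  $F^*g_\nu$ has $\deg F$ times the area of $g_\nu$. The Laplacian of
  $u$ with respect to $F^*g_\nu$ is $e^{2u}-1$, so the strong maximum
  principle gives $u<0$.

  It remains to examine the points $x\in E$ with $\alpha'=\alpha$. Let
  $z$ be a coordinate~\eqref{eq:normal} for $F^*g_\nu$, and let
  $ze^{k(z)}$ be one for $g_\nu$. Then
  \[u=\log|1+zk'(z)|+\Phi(L-\re k(z))-\Phi(L),\]
  where $\Phi(L)=-\log\sinh(\alpha L)$, or $\Phi(L)=-\log L$ if
  $\alpha=0$. This function is convex and decreasing. Averaging $u<0$
  over a small circle, Jensen's inequality gives
  $\Phi(L-\re k(0))<\Phi(L)$, so $\re k(0)<0$. As $z\to0$, we get
  $u\to\alpha\re k(0)$ if $\alpha>0$, and $u\sim\re k(0)/L$ if
  $\alpha=0$. This proves~\eqref{eq:slack} near $E$. Elsewhere it
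  follows by compactness.
\end{proof}

\section{Plumbing}\label{s:plumbing}
We describe the part of $\Teich_A$ in which $\CC$ is represented by
long cylinders, and estimate there both $\sigma_f$ and $g_\nu$.

\subsection{Coordinates}
Fix $a_\infty\in A$. In each small sphere $\widehat S$, let $\infty_S$
be the marked point that equals $a_\infty$ or is the node leading to
it, and choose two other marked points $0_S,1_S$. Each $\gamma\in\CC$
separates an \emph{outer} component $S$ from an \emph{inner} component
$S'$, in which its node is $\infty_{S'}$. Assign to every marked point
$q$ of $\widehat S$ a representative $a(q)\in A$, as follows:
$a(\infty_S)=a_\infty$; $a(q)=q$ if $q\in A$; and $a(q)=a(0_{S'})$ if
$q$ is the node leading to an inner neighbour $S'$.

Consider $[\phi]\in\Teich_A$. Forgetting all points except the $a(q)$
with $q\in A_S$ gives $s_S\in\Teich_{A_S}$, and hence a point
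$s\in\Teich_\CC$. Let $z_S$ be the M\"obius coordinate on $\hC$ with
values $0,1,\infty$ at $a(0_S),a(1_S),a_\infty$. For $\gamma,S,S'$ as
above we have
\begin{equation}\label{eq:plumb}
  z_S=p_\gamma+t_\gamma z_{S'}
\end{equation}
with $t_\gamma\ne0$, where $p_\gamma$ is the position of the node of
$\gamma$ in the structure $s_S$. Thus $(s,t)$ determines $\phi|_A$.
Since $\Teich_A$ is simply connected, we may write
$t_\gamma=e^{2\pi i\tau_\gamma}$ with $\tau_\gamma$ continuous on
$\Teich_A$. The \emph{node coordinates} of $\gamma$ are
$\xi=z_S-p_\gamma$ and $\xi'=1/z_{S'}$. They satisfy
$\xi\xi'=t_\gamma$.

Choose $r=e^{-2\pi y_0}$ so small that, for all $s\in B$, the closed
discs of radius $r$ in the node coordinates of each small sphere are
disjoint and contain no other marked point. If $s\in B$ and all
$\im\tau_\gamma>2y_0$, the \emph{cylinders}
\[C_\gamma=\{|\xi|<r,\ |\xi'|<r\}\]
are disjoint round annuli that avoid $A$. The components of their
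complement are the \emph{thick parts}. In the coordinate $z_S$, the
thick part of $S$ depends only on $s_S$. On $C_\gamma$ we use the
coordinate $\zeta=x+iy\in\C/\Z$ given by $\xi=e^{2\pi i\zeta}$, so
that $y_0<y<\im\tau_\gamma-y_0$. We call $[\phi]$ \emph{plumbed} if,
in addition, each $\phi(\gamma)$ is isotopic to the core of
$C_\gamma$.

\begin{lem}\label{lem:P}
  For $s\in B$ and $\tau\in\C^\CC$ with all $\im\tau_\gamma>2y_0$,
  there is a unique plumbed point $P(s,\tau)$ with coordinates
  $(s,\tau)$. It depends continuously on $(s,\tau)$.
\end{lem}
\begin{proof}
  Gluing the marked small spheres by~\eqref{eq:plumb} produces a
  plumbed point with given $(s,t)$. Two such points differ by a pure
  mapping class that preserves $\CC$ and is trivial on each small
  sphere, hence by a product of Dehn twists about
  $\CC$~\cite[\S3.6]{FM}. The twist about $\gamma$ is realized by
  turning $t_\gamma$ once around $0$. It changes $\tau_\gamma$ by
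  $\pm1$ and leaves the other coordinates unchanged. This gives
  existence and uniqueness. Finally, $\Teich_A$ covers the moduli
  space, and the lift of a path of configurations~\eqref{eq:plumb}
  stays plumbed if it starts plumbed. This gives continuity.
\end{proof}

\subsection{The pullback map}
Part (1) of the next proposition is a form of Selinger's continuity
theorem~\cite{Sel}. The role of the Thurston matrix in (2) is also
known; compare~\cite{Sel,Ram}. We prove the estimates in the exact
form that we need.

\begin{prop}\label{prop:pullback}
  If all $\im\tau_\gamma$ are large enough, then $\sigma_fP(s,\tau)$
  is a plumbed point $P(s',\tau')$. The following hold uniformly in
  $s\in B$ and $\tau$, as $\min_\gamma\im\tau_\gamma\to\infty$.
  \begin{enumerate}
  \item $s'=\sigma_\CC(s)+o(1)$.
  \item $\tau'=T\tau+O(1)$.
  \item Let $\delta_1,\dots,\delta_k$ be the strands of $\gamma$,
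    listed from the outer side, and set
    $h_j=\sum_{l\le j}\im\tau_{f(\delta_l)}/d_{\delta_l}$. For $L$
    larger than a constant, the rational map $R$ from $P(s',\tau')$ to
    $P(s,\tau)$ sends the part $h_{j-1}+L\le y\le h_j-L$ of $C_\gamma$
    into $C_{f(\delta_j)}$, at distance at least $L-O(1)$ from its
    ends. In cylinder coordinates, $|R'|=d_{\delta_j}+O(1/L)$ on that
    part.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $\phi$ represent $P(s,\tau)$ and send $\CC$ to the core circles,
  and write $R=\phi f\psi^{-1}$. Then $\psi$ also defines a point of
  $\Teich_{f^{-1}(A)}$. We first estimate its coordinates
  $(\tilde s,\tilde\tau)$ with respect to $f^{-1}(\CC)$. To define
  them, we keep $a_\infty$. In $\Sigma(S)$ we take for $0,1$ the
  points corresponding to $0_S,1_S$. In a component with exactly two
  essential marked points, one of them is $\infty$, and we take the
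  other for $0$. To prove uniform convergence, it suffices to argue
  along sequences in which $s$ converges.

  \emph{Small spheres.} Let $\Sigma$ be a component of
  $S^2\setminus f^{-1}(\CC)$, and set $S=f(\Sigma)$. Pulling back
  $s_S$ gives a structure $f^*s_S$ on $\widehat\Sigma$ and a rational
  map $R_\Sigma\colon\widehat\Sigma\to\widehat S$, both continuous in
  $s$. We normalize both spheres by their points $0,1,\infty$. Let $U$
  be the union of the thick part of $S$ and the adjacent cylinders. In
  the coordinate $z_S$, it is the complement of discs around the nodes
  whose radii tend to $0$. The domain $R_\Sigma^{-1}(U)$ and the
  component of $R^{-1}(U)$ containing $\psi(\Sigma)$ are the same
  marked branched covering of $U$. So there is a univalent map $J$ on
  $R_\Sigma^{-1}(U)$, respecting the markings, with
  \[z_S\circ R\circ z_\Sigma^{-1}\circ J=R_\Sigma.\]

  We claim that $J$ tends to the identity, locally uniformly off the
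  nodes. Choose M\"obius maps $M$ such that $M\circ J$ fixes three
  given unmarked points. The maps $M\circ J$ form a normal family.
  Every limit is univalent on a punctured sphere and fixes three
  points, so it is the identity. Hence the complementary components of
  the image of $M\circ J$ shrink to the corresponding nodes, and
  $M(z_\Sigma(a(q)))\to q$ for every marked point $q$. Taking
  $q=0,1,\infty$ shows that $M$ tends to the identity, which proves
  the claim. It follows that
  \begin{equation}\label{eq:small}
    \tilde s_\Sigma=f^*s_S+o(1),\qquad
    z_S\circ R\circ z_\Sigma^{-1}=R_\Sigma+o(1)\ \text{ off the nodes}.
  \end{equation}

  \emph{Cylinders.} Let $\delta$ be a component of $f^{-1}(\CC)$, of
  degree $d$, with sides $\Sigma,\Sigma'$ and node coordinates
  $\tilde\xi,\tilde\xi'$. Let $\xi,\xi'$ now denote the node
  coordinates of $f(\delta)$ on the sides $f(\Sigma),f(\Sigma')$,
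  whichever of these is outer. In these coordinates $R_\Sigma$ and
  $R_{\Sigma'}$ vanish to order $d$ at the node, with leading
  coefficients $c(s),c'(s)\ne0$.

  Fix a small $\varepsilon<r$. By the previous step, the concentric
  circles $|\tilde\xi|=\varepsilon$ and $|\tilde\xi'|=\varepsilon$ are
  disjoint essential curves in the component of
  $R^{-1}(C_{f(\delta)})$ containing $\psi(\delta)$. The round annulus
  $W_\delta$ between them therefore lies in that component. On
  $W_\delta$ consider the zero-free holomorphic functions
  \[G_1=\frac{\xi\circ R}{\tilde\xi^{\,d}},\qquad
    G_2=\frac{\xi'\circ R}{(\tilde\xi')^{d}},\qquad\text{so that}\qquad
    G_1G_2=\frac{t_{f(\delta)}}{\tilde t_\delta^{\,d}}.\]
  By~\eqref{eq:small} they have winding number $0$. So they have
  logarithms, whose means are the same on all concentric circles.
  Compute the mean of $\log G_1$ on $|\tilde\xi|=\varepsilon$ and that
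  of $\log G_2$ on $|\tilde\xi'|=\varepsilon$, using~\eqref{eq:small}.
  This yields
  \[t_{f(\delta)}/\tilde t_\delta^{\,d}=c(s)c'(s)+o(1).\]
  The function $cc'$ has a continuous logarithm on the ball $B$, and
  the parameters $(s,\tau)$ range over a connected set. Therefore
  \begin{equation}\label{eq:strand}
    \tilde\tau_\delta=\tau_{f(\delta)}/d+O(1).
  \end{equation}

  It also follows that $\log|G_1|$ is bounded on both boundary circles
  of $W_\delta$, and hence on $W_\delta$. In cylinder coordinates,
  $R$ is $\zeta\mapsto d\zeta+\frac1{2\pi i}\log G_1$, possibly
  followed by $\zeta\mapsto\tau_{f(\delta)}-\zeta$. At distance $L$
  from $\partial W_\delta$, the derivative of $\log G_1$ is $O(1/L)$.

  \emph{Forgetting points.} By our normalization, $z_{\Sigma(S)}$ is
  the coordinate $z_S$ of $[\psi]\in\Teich_A$, and $s'_S$ is obtained
  from $\tilde s_{\Sigma(S)}$ by forgetting the inessential points.
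  So~\eqref{eq:small} gives (1), and $s'\in B$ by
  Lemma~\ref{lem:ball}. We also have $p_{\delta_j}=0$ for $j\ge2$, so
  $t'_\gamma=\prod_j\tilde t_{\delta_j}$, and~\eqref{eq:strand} gives
  (2). Finally, the outer node coordinate of $\gamma$ is
  $\prod_{l<j}\tilde t_{\delta_l}$ times that of $\delta_j$. Thus
  $W_{\delta_j}$ is the part $h_{j-1}+O(1)<y<h_j-O(1)$ of the cylinder
  of $\gamma$. This shows that $[\psi]$ is plumbed, and proves (3).
\end{proof}

\subsection{The metric on the cylinders}
For $\gamma\in\CC$ and $0<\eta<m_\gamma$, set
\[\varrho_\gamma(\eta)=\frac{\pi/\mu_\gamma}{\sin(\pi\eta^*/\mu_\gamma)},\]
where $\eta^*=m_\gamma-\eta$ if the outer side of $\gamma$ is a fold,
and $\eta^*=\eta$ otherwise. In all cases
$\inf\varrho_\gamma=\pi/\mu_\gamma$.

\begin{prop}\label{prop:density}
  Let $s\in B$ and $\tau=iNm+O(1)$, and let $\rho(\zeta)|d\zeta|$ be
  the metric $g_\nu$ of $P(s,\tau)$ on $C_\gamma$. As $N\to\infty$,
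  \[N\rho(x+iN\eta)\longrightarrow\varrho_\gamma(\eta),\]
  uniformly in $s$, in $x$, and in $\eta$ in compact subsets of
  $(0,m_\gamma)$.
\end{prop}
\begin{proof}
  Write $H=\im\tau_\gamma$. For $c\in\R$ we define a model metric
  $g_\gamma^c$. If $e_\gamma=1$, it is the complete hyperbolic metric
  of the annulus $-c<y<H+c$. If $\gamma$ bounds a fold, take on the
  fold a M\"obius coordinate $u$ with the node at $\infty$ and the two
  other marked points at $\pm2$, and write $u=\omega+1/\omega$. Then
  $g_\gamma^c$ is the image of the complete hyperbolic metric of the
  annulus $\bigl|\log|\omega|\bigr|<2\pi(H+c)$. It has two cone points
  of angle $\pi$.

  The hyperbolic density of a cylinder $0<y<\ell$ is
  $(\pi/\ell)/\sin(\pi y/\ell)$, and $u/\omega\to1$ as
  $\omega\to\infty$. So, for fixed $c$, the metric $g_\gamma^c$ has
  the limit claimed for $g_\nu$. Call $\frac1{2\pi}\log(1/|\xi|)$ the
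  \emph{depth} of a point of $C_\gamma$, seen from the side with node
  coordinate $\xi$. At a fixed depth $y$ from a side that is not a
  fold, the density of $g_\gamma^c$ tends to $1/(y+c+c_0)$, where
  $c_0$ is $0$ or $-\frac1{2\pi}\log4$.

  It suffices to place $g_\nu$ between two model metrics. For
  $c=-y_0-1$, the metric $g_\nu$ lifts to a smooth metric of curvature
  $-1$ on the model annulus. The Schwarz lemma gives
  $g_\nu\le g_\gamma^c$.

  For the lower bound, let $g_S$ be the hyperbolic metric of
  $(\widehat S,\nu_S)$ in the structure $s_S$, for each $S$ that is
  not a fold. Its density is bounded below on compact sets away from
  $A_S$, uniformly in $s\in B$. Indeed, by the Schwarz lemma the
  density is uniformly bounded above on such sets, and small discs
  around $A_S$ have uniformly small area. The total area is
  $-2\pi\chi(\nu_S)>0$, so the density is bounded below at some point
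  outside these discs. Its logarithm has bounded Laplacian, and
  Harnack's inequality gives the assertion.

  Fix a depth $y_1>y_0$. We can now choose $c$ so large that
  $g_\gamma^c<\frac12g_S$ at depth $y_1$ from $S$, for all large $N$.
  The density of $g_S$ at depth $y$ is at most $1/(y-y_0)$. So we can
  next choose $y_2>y_1$ such that $\frac12g_S<g_\gamma^c$ at depth
  $y_2$, for all large $N$.

  Define a metric $g'$ on $P(s,\tau)$ as follows. If $S$ is not a
  fold, put $g'=\frac12g_S$ on its thick part and down to depth $y_1$,
  and $g'=\max(\frac12g_S,g_\gamma^c)$ between depths $y_1$ and $y_2$.
  On the rest of $C_\gamma$, and on an adjacent fold, put
  $g'=g_\gamma^c$. The ratio $g'/g_\nu$ is bounded near $A$, so
  Lemma~\ref{lem:ahlfors} applies with $\Omega=\hC$ and gives
  $g'\le g_\nu$.
\end{proof}

\section{Expanding a hyperbolic metric}\label{s:expanding}
This section proves Theorem~\ref{thm:main} and its corollaries. We
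begin with the easy direction.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \eqref{main:smooth} or \eqref{main:rational} implies \eqref{main:levy}]
  Let $F$ expand $g_\nu$, and let $\ell(\gamma)$ be the infimal length
  of a curve isotopic to an essential curve $\gamma$. An essential
  curve never lies in a disc with at most one marked point. Hence
  essential curves of bounded length stay in a compact set without
  cusps, and $\ell(\gamma)>0$. Suppose that $\gamma'$ is essential and
  is a degree-$1$ preimage of $\gamma$. Lifting almost shortest
  representatives of $\gamma$, we find
  $\ell(\gamma')\le\ell(\gamma)/\lambda$ for some $\lambda>1$. So
  there is no Levy cycle.
\end{proof}

By Theorem~\ref{thm:thurston}, the converse follows from the next
statement, in which torus maps are allowed.

\begin{thm}\label{thm:construction}
  Let $f$ be a Levy-free Thurston map that is equivalent to a rational
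  map or has a simple obstruction. Then, for every hyperbolic weight,
  conditions~\eqref{main:smooth} and~\eqref{main:rational} of
  Theorem~\ref{thm:main} hold, together with the final assertions of
  that theorem.
\end{thm}

For a rational map this is Proposition~\ref{prop:criterion} with
$Z=\emptyset$. We therefore assume that $f$ has a simple obstruction,
and use the notation of \S\ref{s:multicurves} and \S\ref{s:plumbing}.

\begin{proof}[Outline of the proof]
  Two ideas come from~\cite{BD}: joining rational pieces along an
  obstruction, and using the absence of Levy cycles to order the
  girths of the joining tubes. There the length and the girth of a
  tube are chosen independently. In curvature $-1$ the girth
  determines the length, so we proceed differently.

  We look for $X\in\Teich_A$ such that $X$ and $\sigma_fX$ differ only
  in the parameters of the free cylinders. A diffeomorphism
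  $\iota\colon\sigma_fX\to X$ then compresses these cylinders and is
  conformal elsewhere. Lemma~\ref{lem:moduli} lets us place the
  compression where the metric of $X$ is smaller than the pulled-back
  metric. Proposition~\ref{prop:criterion} takes care of the rest of
  the sphere.
  \renewcommand\qedsymbol{}
\end{proof}

\subsection{Construction of the model}
\subsubsection{The complex structure}
Let $K$ bound the entries of $\tau'-T\tau$ in
Proposition~\ref{prop:pullback}. By Lemma~\ref{lem:moduli}(3), the
vector $b=\sum_{n\ge0}T_0^n\mathbf 1$ is finite and satisfies
$T_0b+\mathbf 1=b$. For large $N$, let $D_N$ be the set of
$\tau\in\C^\CC$ with
\[\tau_\gamma=iNm_\gamma\ \text{ for free }\gamma,\qquad
  |\tau_\gamma-iNm_\gamma|\le Kb_\gamma\ \text{ for rigid }\gamma.\]
For $(s,\tau)\in B\times D_N$, write $\sigma_fP(s,\tau)=P(s',\tau')$.
Then $s'\in B$. If $\gamma$ is rigid, Lemma~\ref{lem:moduli}(2) gives
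\[|\tau'_\gamma-iNm_\gamma|\le K(T_0b)_\gamma+K=Kb_\gamma.\]
Resetting the free coordinates of $\tau'$ to $iNm_\gamma$ therefore
defines a continuous self-map of the closed ball $B\times D_N$. By
Brouwer's theorem it has a fixed point $(s,\tau)$. We obtain
\[X=P(s,\tau),\qquad\sigma_fX=P(s,\tau'),\]
where $\tau'_\gamma=\tau_\gamma$ for every rigid $\gamma$, and
$\tau'=iNTm+O(1)$.

\subsubsection{Compression of the free cylinders}
Let $\gamma$ be free, with strands $\delta_1,\dots,\delta_k$. Put
$\eta_j=\sum_{l\le j}m_{f(\delta_l)}/d_{\delta_l}$, and let
$D=\eta_k-m_\gamma=(Tm)_\gamma-m_\gamma\ge0$ be the excess modulus. By
Lemma~\ref{lem:moduli}(1), there is a non-degenerate interval
$[\eta_-,\eta_+]\subset(0,m_\gamma)$ on which
\begin{equation}\label{eq:gap}
  \varrho_\gamma<\min_j\frac{\pi d_{\delta_j}}{\mu_{f(\delta_j)}}.
\end{equation}
Remove from $[\eta_-,\eta_++D]$ open neighbourhoods of the points
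$\eta_j$, so small that the remaining compact set $I_\gamma$ has
measure greater than $D$. Choose a smooth non-decreasing function
$\beta\colon[0,\eta_k]\to[0,1]$, going from $0$ to $1$, such that
$\beta'$ is supported in $I_\gamma$ and $D\beta'<1$. Then
$\kappa(\eta)=\eta-D\beta(\eta)$ satisfies $0<\kappa'\le1$ and
$\kappa(I_\gamma)\subseteq[\eta_-,\eta_+]$. None of these choices
depends on $N$.

Define $\iota\colon\sigma_fX\to X$ as follows. On the thick part of
$S$ it is the identity in the coordinates $z_S$, and on each rigid
cylinder it is the identity in the coordinates $\zeta$. On the
cylinder of a free curve $\gamma$, it is
\[\iota(\zeta)=\zeta+(\tau_\gamma-\tau'_\gamma)\,\beta(y/N).\]
By~\eqref{eq:plumb}, these formulas agree near the ends of the
cylinders. Since $\tau_\gamma-\tau'_\gamma=-iND+O(1)$, we have on a
free cylinder
\begin{equation}\label{eq:iota}
  \im\iota=N\kappa(y/N)+O(1),\qquad\partial_x\iota=1,\qquad
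  \partial_y\iota=i\kappa'(y/N)+O(1/N).
\end{equation}
So, for large $N$, the map $\iota$ is a diffeomorphism of $\hC$
respecting the marked points. It is holomorphic outside the union $Z'$
of the sets $\{y/N\in I_\gamma\}$.

Let $\phi,\psi$ represent $X,\sigma_fX$, let $R=\phi f\psi^{-1}$, and
set
\[F=R\circ\iota^{-1}.\]
Replacing $\tau$ by $\tau'+u(\tau-\tau')$ in the definition of
$\iota$, for $u\in[0,1]$, gives an isotopy $\iota_u$ from the identity
to $\iota$. The points $[\iota_u\psi]$ are plumbed, and by continuity
their coordinates are $(s,\tau'+u(\tau-\tau'))$. By Lemma~\ref{lem:P}
we have $[\iota\psi]=[\phi]$. Hence $F=\phi f(\iota\psi)^{-1}$ is
equivalent to $f$.

\subsubsection{Expansion}
Consider a point of $Z'$ in the cylinder of $\gamma$. Its height
$\eta=y/N$ lies in a fixed compact subset of some interval
$(\eta_{j-1},\eta_j)$. By Proposition~\ref{prop:pullback}(3), its
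image under $R$ lies in $C_{f(\delta_j)}$, at a distance from the ends
that is at least a fixed multiple of $N$. In particular $Z'$ avoids
$R^{-1}(A)$. At this point, Propositions~\ref{prop:pullback}(3)
and~\ref{prop:density} give
\[N\,R^*g_\nu\ge\Big(\frac{\pi d_{\delta_j}}{\mu_{f(\delta_j)}}-o(1)\Big)|d\zeta|,\]
while~\eqref{eq:iota} and Proposition~\ref{prop:density} give
\[N\,\iota^*g_\nu\le\big(\varrho_\gamma(\kappa(\eta))+o(1)\big)|d\zeta|.\]
In both lines, $g_\nu$ is the metric of $X$. By~\eqref{eq:gap} we have
$\iota^*g_\nu<R^*g_\nu$ on $Z'$ for large $N$. In other words,
$F^*g_\nu>g_\nu$ on $Z=\iota(Z')$.

By Proposition~\ref{prop:criterion}, $F$ satisfies~\eqref{eq:slack}.
This proves condition~\eqref{main:smooth}. The set $Z$ is a finite
union of annuli, of height $O(N)$, on which the density is $O(1/N)$;
so its area is $O(1/N)$. Since $F$ is holomorphic near $A^\infty$,
B\"ottcher's theorem shows that $F$ is B\"ottcher expanding when the
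set of cusps is $A^\infty$.

\subsection{Real rational models}
We now fix $N$ and perturb $F$. Algebraic approximation of sphere
diffeomorphisms is well known, see for example~\cite{KM}; the
following elementary version is enough.

View $\hC$ as the sphere of unit imaginary quaternions. The map
$(x,q)\mapsto(x,qxq^{-1})$ is a fibre bundle
$S^2\times S^3\to S^2\times S^2$, and $\iota^{-1}$ is smoothly
homotopic to the identity. So $\iota^{-1}(x)=q(x)\,x\,q(x)^{-1}$ for a
smooth map $q\colon S^2\to S^3$. By the Weierstrass theorem and
polynomial interpolation, there is a polynomial map $q_1$, arbitrarily
$C^2$-close to $q$ on $S^2$, with the same $1$-jet as $q$ at every
point of $E=F^{-1}(A)$. Then
\[F_1(x)=R\big(q_1(x)\,x\,q_1(x)^{-1}\big)\]
is real rational. We have $F_1=F\circ h$, where the diffeomorphism $h$
is $\varepsilon$-close to the identity in $C^2$ and is tangent to the
identity at $E$. For small $\varepsilon$, it is isotopic to the
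identity rel $E$, so $F_1$ is equivalent to $f$.

Near a point of $E$, take a coordinate~\eqref{eq:normal} for
$F^*g_\nu$. There $h(z)=z+O(\varepsilon|z|^2)$ and
$Dh=\mathrm{id}+O(\varepsilon|z|)$, while the logarithm of the density
has gradient $O(1/|z|)$. Away from $E$, the metric $F^*g_\nu$ is
smooth. Therefore
\[F_1^*g_\nu=h^*F^*g_\nu\ge
  \big(1-O(\varepsilon)\operatorname{dist}(\cdot,E)\big)F^*g_\nu.\]
All cusps lie in $E$, so $\operatorname{dist}(\cdot,E)=O(\theta)$. For
small $\varepsilon$, the map $F_1$ thus satisfies~\eqref{eq:slack}
with $c/2$ in place of $c$. This proves
condition~\eqref{main:rational}.

It remains to find the local conjugacies at $A^\infty$. In a suitable
coordinate, a return map of $F_1$ there is $z\mapsto z^d(1+b(z))$,
with $d\ge2$, $b=O(|z|)$ and $Db=O(1)$. In the coordinate $w=\log z$,
it becomes $G(w)=d\cdot w+b_1(w)$, where $b_1$ and $Db_1$ are
$O(e^{\re w})$. On a far left half-plane we have
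$\re G^n(w)\le\re w-n$. So $d^{-n}G^n$ converges uniformly there, and
so does its derivative, which is the product of the matrices
$\mathrm{id}+Db_1(G^jw)/d$ for $j<n$. The limit is $C^1$-close to the
identity, hence injective. It commutes with $w\mapsto w+2\pi i$ and
conjugates $G$ to multiplication by $d$, so it descends to a local
conjugacy with $z^d$. This completes the proofs of
Theorems~\ref{thm:construction} and~\ref{thm:main}.\qed

\subsection{Conjugacy and contraction}
\begin{proof}[Proof of Corollary~\ref{cor:conj}]
  Mark only the post-critical set. The map is Levy-free
  by~\cite[Theorem~A]{BD}. Theorem~\ref{thm:main} with $\nu=\ord_f$
  gives an equivalent real rational map that expands $g_\nu$ and is
  B\"ottcher expanding. Equivalent B\"ottcher expanding maps are
  conjugate, by~\cite[Corollary~1.2]{BD}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fuchsian}]
  Let $f$ be Levy-free, and take $F$ from Theorem~\ref{thm:main}. The
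  orbifold $(\hC,\nu')$ with the metric $F^*g_\nu$ covers $(\hC,\nu)$
  isometrically, so the two have a common universal cover
  $\mathbb H^2$. The identity of $\hC$ is an orbifold map from the
  first to the second, with Lipschitz constant less than $1$. Its lift
  is the required map.

  Conversely, such a map shows that $\varphi$ strictly decreases the
  translation length of every hyperbolic element of $H$. Essential
  curves represent hyperbolic elements of $G$, and their degree-$1$
  preimages are obtained by conjugating into $H$ and applying
  $\varphi$. So there is no Levy cycle.
\end{proof}

\section{Torus maps}
\begin{proof}[Proof of Theorem~\ref{thm:torus}]
  Selinger and Yampolsky~\cite[Main Theorem~II]{SY} proved that a
  marked torus map without Levy cycles, and without eigenvalues of
  modulus $1$, is equivalent to the quotient of an affine map by
  $z\mapsto-z$. So we may assume that $f$ is the quotient of
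  $\Lambda(z)=Mz+v$ on $\mathbb T=\R^2/\Z^2$.

  (1) If the eigenvalues are not real, then $\Lambda$ is holomorphic
  for some complex structure, and $f$ is rational. Otherwise they are
  integers, say $|\lambda_1|\le|\lambda_2|$. The lines in an
  eigendirection of $\lambda_1$ project to a foliation of the sphere
  by closed curves and two arcs, whose leaf space is an interval. The
  map $f$ acts on that interval with slopes $\pm\lambda_2$, and maps
  closed leaves to closed leaves with degree $|\lambda_1|$, apart from
  those that fall on the two arcs.

  The image of $A$ is forward invariant and contains the endpoints.
  Choose one leaf over each interval of its complement. These leaves
  form a multicurve, and the vector $\ell$ of lengths of the intervals
  satisfies $T\ell=|\lambda_2/\lambda_1|\,\ell$. So $f$ has a simple
  obstruction. In both cases Theorem~\ref{thm:construction} applies.

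  (2) Choose a flat metric $|dz|$ of area $1$ on $\mathbb T$ that $M$
  expands by a factor at least $\lambda>1$. Let $Q$ be the set of the
  four points of order at most $2$. For small $\varepsilon>0$, let
  $g=e^u|dz|$ be the conformal metric of curvature $-1$ with angle
  $2\pi(1-\varepsilon)$ at each point of $Q$. It has area
  $8\pi\varepsilon$. By uniqueness it is invariant under $z\mapsto-z$,
  so it descends to the sphere.

  Let $\mathcal G\ge0$ be a Green function, with
  $\Delta\mathcal G=2\pi(1-\delta_0)$, and set
  $V=\sum_{q\in Q}\mathcal G(\cdot-q)$. Write $u=\varepsilon V+w$, and
  let $\bar w$ be the mean of $w$. Then
  \[\Delta w=e^{2u}-8\pi\varepsilon,\qquad
    w-\bar w=-\frac1{2\pi}\,\mathcal G*(e^{2u}-8\pi\varepsilon).\]
  Since $\mathcal G\ge0$, this gives $w\le\bar w+O(\varepsilon)$.
  Jensen's inequality gives
  $e^{2\bar w}\le\int e^{2u}=8\pi\varepsilon$. Hence
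  $e^{2u}\le O(\varepsilon)\,e^{2\varepsilon V}$, which has $L^2$-norm
  $O(\varepsilon)$. By the Cauchy--Schwarz inequality,
  $|w-\bar w|=O(\varepsilon)$ everywhere.

  Finally, $V\circ\Lambda-V$ is bounded below, because
  $\Lambda(Q)\subseteq Q$. So
  $\Lambda^*g\ge\lambda e^{-O(\varepsilon)}g$, and $\Lambda$ uniformly
  expands $g$ when $\varepsilon$ is small.
\end{proof}

\end{document}
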